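# A short proof of the Dong–Gao–Liu gluing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Gao and Liu proved that their conjecture on gluing two bipartite graphs at a vertex is equivalent to a conjecture of Erdős and Simonovits on Zarankiewicz numbers. They also proved their conjecture for two copies of a connected graph glued at vertices of the same class. We deduce both theorems from a one-paragraph argument: colour the vertices at random, delete the roots of monochromatic copies, and take the expectation. The resulting bounds have absolute constants.

## 1. Introduction

A *rooted graph* is a graph with one distinguished vertex, its *root*. For rooted graphs $H_1,H_2$, let $H_1\odot H_2$ be obtained from their disjoint union by identifying the two roots.

Let $\operatorname{ex}(n,H)$ be the maximum number of edges in an $H$-free graph on $n$ vertices. Let $\operatorname{ex}(n,n,H)$ be the maximum number of edges in an $H$-free subgraph of $K_{n,n}$, whose sides we call $L$ and $R$. If $H$ is bipartite with classes $A,B$, then $z(n,n,H)$ is the maximum number of edges in a subgraph of $K_{n,n}$ that has no copy of $H$ with $A$ in $L$ and $B$ in $R$. By symmetry, the order of $A$ and $B$ does not matter.

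Consider three statements. The first two were conjectured by Dong, Gao and Liu [1], and the third by Erdős and Simonovits (see [7] and [2, Conjecture 2.12]).

- **(I)** For all rooted bipartite graphs $H_1,H_2$,
$$\operatorname{ex}(n,H_1\odot H_2)=\Theta\big(\operatorname{ex}(n,H_1)+\operatorname{ex}(n,H_2)\big).$$
- **(II)** If $H_1,H_2$ are copies of one bipartite graph $H$, with arbitrary roots, then $\operatorname{ex}(n,H_1\odot H_2)=\Theta(\operatorname{ex}(n,H))$.
- **(III)** For every bipartite graph $H$, we have $z(n,n,H)=\Theta(\operatorname{ex}(n,n,H))$.

In asymptotic statements, every forbidden graph has an edge, and at least one of $H_1,H_2$ has two or more edges. This restriction is implicit in [1]. It is necessary, because $\operatorname{ex}(n,K_2)=0$ while $\operatorname{ex}(n,K_2\odot K_2)=\lfloor n/2\rfloor$.

The main results of [1] are the following.

**Theorem A** ([1, Theorem 1.4]). *Statements (I), (II) and (III) are equivalent.*

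**Theorem B** ([1, Theorem 1.5]). *Let $H_1,H_2$ be copies of a connected bipartite graph $H$, whose roots lie in the same class of $H$. Then $\operatorname{ex}(n,H_1\odot H_2)=\Theta(\operatorname{ex}(n,H))$.*

### Previous work

In [1], both theorems rest on a key lemma (Lemma 2.1 there), which is proved in four steps.

1. Pass to a subgraph of polynomially large minimum degree.
2. Use Chernoff's inequality and a union bound to split one side so that every neighbourhood is split almost evenly.
3. Select copies of $H_1$ by a greedy algorithm that maximises the degree of the root and then discards certain vertices of no larger degree.
4. Show by a charging argument that the selected roots carry enough edges to contain a copy of $H_2$.

That lemma needs a host graph with $\Omega(n^{1+\alpha})$ edges for some $\alpha>0$. Forests must therefore be treated separately, and graphs containing a cycle require a lower bound of this form on their extremal number.

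There is related work on gluing along an edge. A result for power-type upper bounds is implicit in Kupavskii, Polyanskii, Tomon and Zakharov [6, Lemma 4.1], and Jin, Longbrake and Yepremyan [5] proved a supersaturation analogue. An earlier version [4] of the latter paper shows that Zarankiewicz numbers are additive, up to a constant factor, under edge gluing. It reaches vertex gluing by attaching pendant edges. I have compared only with the statement of that result. Our proof does not pass through edge gluing, and Section 4 shows that our method also gives the additivity result in a few lines.

### What is new

We give a self-contained proof of Theorems A and B in which the four steps above are replaced by one use of linearity of expectation. Forests need no separate treatment.

The proof gives explicit bounds for every $n$. For rooted bipartite graphs without isolated vertices,

$$\operatorname{ex}(n,n,H_1\odot H_2)\le 8\,z(n,n,H_1)+8\,z(n,n,H_2)+n. \tag{1}$$

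In the setting of Theorem B,

$$\operatorname{ex}(n,n,H_1\odot H_2)\le 64\operatorname{ex}(n,n,H)+9n. \tag{2}$$

The corresponding factors in [1] are $48\,v(H_1)$ and $(48\,v(H))^2$, for large $n$, where $v(\cdot)$ is the number of vertices. Ours do not depend on the graphs. We also obtain an unconditional formula for the order of $\operatorname{ex}(n,H_1\odot H_2)$, in Proposition 2.

The idea of keeping two copies apart by a random split comes from [1], where it is applied to one side of the host graph. Deleting bad vertices after a random choice is the standard alteration method. The new observation is that if both sides are coloured, then each vertex has a safe colour whatever the colours of the other vertices.

## 2. The lemma

**Lemma 1.** *Let $H_1,H_2$ be rooted graphs, and let $G$ be an $(H_1\odot H_2)$-free bipartite graph with sides $L,R$. Then $G$ has vertex-disjoint subgraphs $G_1,G_2$ such that $G_i$ contains no copy of $H_i$ rooted in $R$, and*

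$$e(G)\le 8\big(e(G_1)+e(G_2)\big)+|R|.$$

*Proof.* Colour each vertex of $G$ with $1$ or $2$, independently and uniformly. Call $x\in R$ *bad* if, for some $i$, it is the root of a copy of $H_i$ in $G$ all of whose vertices have colour $i$. Vertices of $L$ are never bad. Let $G_i$ be the subgraph induced by the vertices of colour $i$ that are not bad. By definition, $G_i$ contains no copy of $H_i$ rooted in $R$.

Fix $x\in R$, of degree $d$, and reveal the colours of all other vertices. Let $d_i$ be the number of neighbours of $x$ of colour $i$. At most one of the two choices of colour for $x$ makes it bad. Otherwise $x$ would be the root of a copy of $H_1$ and of a copy of $H_2$ with no other common vertex, and these would form $H_1\odot H_2$. So with conditional probability at least $1/2$, the vertex $x$ lies in at least $\min(d_1,d_2)$ edges of $G_1\cup G_2$.

Fix in advance $\lfloor d/2\rfloor$ disjoint pairs of neighbours of $x$. Each pair receives both colours with probability $1/2$, so

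$$\mathbb E\min(d_1,d_2)\ge \tfrac12\lfloor d/2\rfloor\ge \frac{d-1}{4}.$$

Thus the expected number of edges of $G_1\cup G_2$ at $x$ is at least $(d-1)/8$. Summing over $x\in R$ gives

$$\mathbb E\big[e(G_1)+e(G_2)\big]\ge \frac{e(G)-|R|}{8},$$

and some colouring attains at least the expectation. ∎

## 3. Proofs of the theorems

We use two standard facts. First, for $n\ge v(F)$,

$$\tfrac12\operatorname{ex}(n,F)\le \operatorname{ex}(n,n,F)\le 6\operatorname{ex}(n,F). \tag{3}$$

The left inequality holds because every graph has a bipartite subgraph with at least half of its edges. The right one holds because a random set of $n$ out of $2n$ vertices contains a given edge with probability $\frac{n-1}{2(2n-1)}\ge\frac16$.

Second, if $F$ has at least two edges, then a maximum matching or a spanning star on $n$ vertices is $F$-free. Hence $\operatorname{ex}(n,F)\ge\lfloor n/2\rfloor$, and additive terms $O(n)$ can be absorbed.

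The lower bounds in (I), (II) and Theorem B hold because $H_i\subseteq H_1\odot H_2$. The lower bound in (III) holds by definition. So only upper bounds need proof.

### Proof of Theorem B

Let $A$ be the class of $H$ containing both roots, and let $G\subseteq K_{n,n}$ be $(H_1\odot H_2)$-free. Since $H$ is connected, every copy of $H$ in $G$ has $A$ in $R$ or $A$ in $L$. A copy with $A$ in $R$ is both a copy of $H_1$ rooted in $R$ and a copy of $H_2$ rooted in $R$.

Apply Lemma 1 and put $G'=G_1\cup G_2$. A connected subgraph of $G'$ lies in $G_1$ or in $G_2$. So $G'$ has no copy of $H$ with $A$ in $R$, and $e(G)\le 8e(G')+n$.

Repeat this step on $G'$ with $L$ and $R$ exchanged. We obtain $G''\subseteq G'$ that also has no copy of $H$ with $A$ in $L$, and $e(G')\le 8e(G'')+n$. Thus $G''$ is $H$-free, and

$$e(G)\le 64\,e(G'')+9n\le 64\operatorname{ex}(n,n,H)+9n.$$

This proves (2), and the theorem follows from (3). ∎

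### Proof of Theorem A

**(I) ⇒ (II).** Statement (II) is a special case of (I).

**(III) ⇒ (I).** Suppose that $H_1,H_2$ have no isolated vertices. Apply Lemma 1 to an $(H_1\odot H_2)$-free graph $G\subseteq K_{n,n}$. Since $G_i$ has no copy of $H_i$ rooted in $R$, we have $e(G_i)\le z(n,n,H_i)$. This proves (1). By (1), (3) and (III),

$$\operatorname{ex}(n,H_1\odot H_2)\le 16\,z(n,n,H_1)+16\,z(n,n,H_2)+2n=O\big(\operatorname{ex}(n,H_1)+\operatorname{ex}(n,H_2)\big).$$

**(II) ⇒ (III).** This easy direction is as in [1]. Let $H$ be connected, with classes $A,B$. If $H=K_2$, both sides of (III) are zero. Otherwise let $H_1,H_2$ be copies of $H$ with roots in $A$ and in $B$ respectively. In any copy of $H_1\odot H_2$ in $K_{n,n}$, the two copies of $H$ have opposite orientations, so one of them has $A$ in $L$ and $B$ in $R$. Hence, by (II) and (3),

$$z(n,n,H)\le \operatorname{ex}(n,n,H_1\odot H_2)=O(\operatorname{ex}(n,n,H)).$$

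**Disconnected graphs.** It remains to remove the assumptions made in the last two paragraphs. One can embed a disconnected graph one component at a time, deleting after each step the $O(n)$ edges that meet the vertices already used. Isolated vertices are placed last. So if $F_1,\dots,F_k$ are the components of $F$ that contain an edge, then

$$\operatorname{ex}(n,F)\le\max_j\operatorname{ex}(n,F_j)+O(n),\qquad z(n,n,F)\le\max_j z(n,n,F_j)+O(n). \tag{4}$$

The second inequality extends (III) from connected graphs to all bipartite graphs with at least two edges. For a graph with one edge, both sides of (III) vanish for large $n$.

In (I), isolated vertices other than the roots may be removed, since for large $n$ they affect none of the extremal numbers. If a root is isolated, then every component of $H_1\odot H_2$ is a subgraph of $H_1$ or of $H_2$, and the first inequality in (4) gives the required bound. ∎

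## 4. Two by-products

The proofs of Theorems A and B are complete and use nothing from this section.

### The order of magnitude for an arbitrary gluing

Let $b(n)$ be the maximum number of edges in a subgraph of $K_{n,n}$ that has no copy of $H_1$ rooted in $L$ and no copy of $H_2$ rooted in $R$.

**Proposition 2.** *Let $H_1,H_2$ be rooted bipartite graphs without isolated vertices, and put*

$$M=\max\{\operatorname{ex}(n,n,H_1),\ \operatorname{ex}(n,n,H_2),\ b(n)\}.$$

*Then $M\le\operatorname{ex}(n,n,H_1\odot H_2)\le 256M+9n$.*

*Proof.* A copy of $H_1\odot H_2$ contains both $H_1$ and $H_2$. Depending on the side of the common root, it contains $H_1$ rooted in $L$ or $H_2$ rooted in $R$. This gives the lower bound.

For the upper bound, apply Lemma 1 to an $(H_1\odot H_2)$-free graph $G\subseteq K_{n,n}$, obtaining $G_1,G_2$. Apply it again to each $G_j$ with the sides exchanged. This gives four graphs $G_{ij}$, where $G_{ij}$ has no $H_i$ rooted in $L$ and no $H_j$ rooted in $R$. Since $G_1$ and $G_2$ together have at most $n$ vertices in $L$,

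$$e(G)\le 64\sum_{i,j}e(G_{ij})+9n.$$

The graph $G_{ii}$ is $H_i$-free. By the symmetry between $L$ and $R$, both $G_{12}$ and $G_{21}$ have at most $b(n)$ edges. So each term of the sum is at most $M$. ∎

If $H_1$ and $H_2$ are connected, then $M$ depends only on which classes contain the roots. Hence *moving either root within its class does not change the order of $\operatorname{ex}(n,H_1\odot H_2)$*, even when $H_1$ and $H_2$ are different graphs.

For two copies of a connected graph $H$, we have $M=\operatorname{ex}(n,n,H)$ when the roots are in the same class, and $M=z(n,n,H)$ when they are in opposite classes.

### Gluing along an edge

The same colouring gives the additivity result of [4] with an absolute constant. We state it for two graphs and equal sides. The proof does not use the equality of the sides, and the result can be iterated.

**Proposition 3.** *For $i=1,2$, let $H_i$ be a bipartite graph without isolated vertices, with classes $A_i,B_i$ and an edge $a_ib_i$, where $a_i\in A_i$. Form $F$ by identifying $a_1$ with $a_2$ and $b_1$ with $b_2$, and give it the classes $A_1\cup A_2$ and $B_1\cup B_2$. Then*

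$$z(n,n,F)\le 4\,z(n,n,H_1)+4\,z(n,n,H_2).$$

*Proof.* In this proof, all copies have their $A$-class in $L$ and their $B$-class in $R$. Let $G\subseteq K_{n,n}$ have no copy of $F$, and colour its vertices as in Lemma 1. Put an edge into $G_i$ if both its ends have colour $i$ and it does not play the role of $a_ib_i$ in a copy of $H_i$ coloured entirely $i$. Then $G_i$ has no copy of $H_i$.

Fix an edge $xy$ and the colours of all other vertices. At least one of the colourings $(1,1)$ and $(2,2)$ of its ends puts $xy$ into $G_1\cup G_2$, since otherwise $G$ contains a copy of $F$. Hence $\mathbb E[e(G_1)+e(G_2)]\ge e(G)/4$. ∎

**Remark.** A separate result of [1], Theorem 1.8 on critical 2-degenerate graphs, is obtained there by deleting two edges from the graph $F$ formed by gluing two prisms $P=C_{2\ell}\,\square\,K_2$ along a rung. The estimate needed is $\operatorname{ex}(n,F)=O(n^{3/2})$, proved in [1, Theorem 3.1] for $\ell\ge7$.

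Gao, Janzer, Liu and Xu [3] proved that $\operatorname{ex}(n,P)=O(n^{3/2})$ for every $\ell\ge4$. The prism is connected and has an automorphism exchanging its classes, so $z(n,n,P)=\operatorname{ex}(n,n,P)$. Proposition 3 and (3) therefore give the estimate for every $\ell\ge4$. The edge-gluing result of [6] would serve equally well here. Unlike the proofs above, this deduction relies on the substantial theorem of [3], which we do not claim to simplify.

## References

[1] Z. Dong, J. Gao and H. Liu, *Bipartite Turán problems via graph gluing*, arXiv:2501.12953 (2025).

[2] Z. Füredi and M. Simonovits, *The history of degenerate (bipartite) extremal graph problems*, in: Erdős Centennial, Bolyai Soc. Math. Stud. 25 (2013), 169–264.

[3] J. Gao, O. Janzer, H. Liu and Z. Xu, *Extremal number of graphs from geometric shapes*, Israel J. Math. 269 (2025).

[4] Z. Jin, S. Longbrake and L. Yepremyan, *Bipartite Turán numbers via edge-gluing* (2025), an earlier version of [5].

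[5] Z. Jin, S. Longbrake and L. Yepremyan, *Supersaturation via edge-gluing*, arXiv:2507.16804.

[6] A. Kupavskii, A. Polyanskii, I. Tomon and D. Zakharov, *The extremal number of surfaces*, Int. Math. Res. Not. IMRN (2022).

[7] M. Simonovits, *Extremal graph problems, degenerate extremal problems, and supersaturated graphs*, in: Progress in Graph Theory (Waterloo, 1982), Academic Press, 1984, 419–437.
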